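\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathscr H}
\newcommand{\Tg}{\mathbb T}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\xx}{\mathbf x}

\title{A short proof of the scaling limits of\\ near-critical and dynamical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Garban, Pete and Schramm that near-critical and dynamical percolation on the triangular lattice have scaling limits in the quad-crossing space. As in the original proof, the main input is the convergence of the critical pivotal measures. We expand the law of the whole trajectory of finitely many crossing events by inclusion--exclusion, and show that each term converges by switching pivotal sites one at a time. These trajectories converge in total variation, so neither a tightness argument nor a construction of the dynamics in the continuum is needed.
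\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Critical site percolation on the triangular lattice $\eta\Tg$ has a scaling limit as $\eta\to0$ \cite{Smi,CN,SS}. There are two basic ways to disturb this model: move the density away from $1/2$, or keep the density and resample the sites. Let $\alpha(u,v)$ be the critical probability that four arms of alternating colours cross an annulus of radii $u$ and $v$, and set
\[
r=r(\eta):=\frac{\eta^2}{\alpha(\eta,1)} .
\]
The crossing of a unit square has about $1/r$ pivotal sites on average. Sites must therefore be updated at rate $r$ for macroscopic changes to take a time of order one.

Garban, Pete and Schramm \cite{GPS18} proved that at this rate both perturbations have scaling limits. The difficulty is that the number of updates in a bounded region tends to infinity, and an update that is harmless by itself may become decisive after others have occurred. They deal with it by building a continuum dynamics with a spatial cut-off and then removing the cut-off. This paper gives a shorter route, in which every estimate concerns the critical configuration at time zero.

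\subsection{The near-critical and dynamical processes}

Let $\omega=\omega_\eta$ be critical percolation on $\eta\Tg$, with $1$ standing for open and $0$ for closed. Give each site $x$ an independent Poisson clock of rate $r$ on $\mathbb R$. The clock determines a \textbf{history} $h_x:J\to\{0,1,*\}$, where $J$ is the time set. The configuration $\omega_\eta(t)$ gives $x$ the state $h_x(t)$, or its state in $\omega$ if $h_x(t)=*$.

\begin{definition}[Near-critical coupling]
Here $J=\mathbb R$. Set $h_x(t)=1$ if $t>0$ and the clock rings in $(0,t]$. Set $h_x(t)=0$ if $t<0$ and it rings in $(t,0]$. Otherwise $h_x(t)=*$.
\end{definition}

\begin{definition}[Dynamical percolation]
Here $J=[0,\infty)$, and each ring carries an independent fair bit. Let $h_x(t)$ be the bit of the last ring in $(0,t]$, or $*$ if there is none.
\end{definition}

These are the processes of \cite[Definitions 1.2 and 1.3]{GPS18}. We treat them together, and write $J_T:=J\cap[-T,T]$.

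\subsection{Links to the existing literature}

\begin{itemize}
\item The proof in \cite{GPS18} carries out a programme of Camia, Fontes and Newman \cite{CFN}, starting from the pivotal measures of \cite{GPS13}. It uses uniform structures on the quad-crossing space, networks attached to Poisson clouds of pivotal points, a construction of the cut-off process from these networks, and a stability theorem for the perturbed configuration. We also start from \cite{GPS13}, but use no result of \cite{GPS18}. Yao \cite{Yao} has recently built on \cite{GPS18} to obtain the near-critical limit of the loop ensemble.

\item The closest work to ours is the preprint \cite{OAI}. It proves that the crossing thresholds of the monotone coupling converge jointly, on the triangular lattice and, assuming Cardy's formula there, for Voronoi percolation. It expands crossing tests over finite sets of sites and bounds the terms super-exponentially using disjoint critical arm events. \emph{That expansion and that type of bound are not new here.} The coefficients are identified in \cite{OAI} by a sewing argument that compares a site with a square, together with limit theorems for crossings in the presence of squares of prescribed colour. Our main contribution, Section~\ref{s.switch}, replaces these steps, and the networks of \cite{GPS18}, by two short lemmas. We also apply the expansion to whole trajectories, which covers dynamical percolation and gives convergence as a process directly.

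\item Multi-point arm bounds through disjoint annuli appear in \cite[Section 4]{GPS10}, \cite{KMS} and \cite{Kiss}. Proposition~\ref{p.count} is a bound of this kind. We prove it with the farthest-point ordering of \cite{Gon} in place of a forest of merging clusters.

\item The use of the six-arm exponent to reduce a small box to a single bit is familiar from \cite{GPS13,GPS18}. For loop ensembles, the limit of the operation of switching one pivotal site is studied in \cite{GHS,HS}.
\end{itemize}

\subsection{Main statements}

Let $D\subset\mathbb C$ be any domain, possibly the whole plane, and let $(\HH_D,d)$ be its quad-crossing space, recalled in Section~\ref{s.space}.

\begin{theorem}\label{t.main}
For each of the two models there is a c\`adl\`ag process $(\omega_\infty(t))_{t\in J}$ in $\HH_D$, which can be coupled with the processes $\omega_\eta(\cdot)$ so that, for every $T>0$,
\[
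\sup_{t\in J_T}d\bigl(\omega_\eta(t),\omega_\infty(t)\bigr)\longrightarrow0\quad\text{in probability as }\eta\to0 .
\]
In particular, $\omega_\eta(\cdot)$ converges in law for the Skorohod topology, on each $J_T$ and on $J$, and $\omega_\eta(t)$ converges in law to $\omega_\infty(t)$ for every fixed $t$.
\end{theorem}

This contains Theorems 1.4, 1.5, 1.8 and 9.8 of \cite{GPS18}. Theorems 9.1 and 9.4 there also say that the limit is approximated by cut-off processes. Our proof does not pass through these processes, but it yields that statement too. Let $\omega^\eps_\eta(\cdot)$ be the process in which only the $\eps$-important sites of $\omega$, defined in Section~\ref{s.inputs}, follow their histories.

\begin{theorem}\label{t.cut}
There are processes $\omega_\infty^\eps(\cdot)$, $\eps>0$, defined together with $\omega_\infty(\cdot)$, such that any finitely many of all these processes form the joint limit of their discrete versions, in the sense of Theorem~\ref{t.main}. As $\eps\to0$, $\omega^\eps_\infty(\cdot)$ converges to $\omega_\infty(\cdot)$ in probability, uniformly on each $J_T$.
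\end{theorem}

The Markov property, conformal covariance and the other properties of the limits, which \cite{GPS18} establishes after its main theorem, are not treated here.

\subsection{Strategy of proof}

\begin{enumerate}
\item \textbf{Few sets of updates matter} (Section~\ref{s.count}). Fix finitely many quads. Inclusion--exclusion writes any functional of their crossing trajectories as a sum over sets of updated sites. The term of a set vanishes unless the set is \emph{jointly pivotal}, and the total weight of such sets of size $k$ is at most $C^kk^{-k/4}$.

\item \textbf{Each term converges} (Section~\ref{s.switch}). Call a random variable \emph{macroscopic} if finitely many crossing events approximate it. We show that this class is preserved by switching one important site and summing over the site. Applying this $k$ times handles the $k$th term.

\item \textbf{Conclusion} (Section~\ref{s.proof}). The crossing trajectories thus converge in total variation. By compactness, finitely many quads locate a point of $\HH_D$ to any given accuracy, and the theorem follows.
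\end{enumerate}

\subsection*{Notations}

\begin{tabular}{ll}
$\omega^{x\to s}$ & $\omega$ with the site $x$ set to $s$; for $s=*$ this is $\omega$ itself\\
$\omega^{\xx\to\sigma}$ & the same for distinct sites $\xx=(x_1,\dots,x_k)$ and $\sigma\in\{0,1,*\}^k$\\
$O$ & the union of the hexagons of the open sites, each taken with its boundary\\
$\widetilde B$ & the closed square concentric with a square $B$ and three times as wide\\
$C$, $C_k$ & constants that may change from line to line and never depend on $\eta$
\end{tabular}

\medskip\noindent
An open path is a path in $O$, and a closed path is a path in its complement. A site is \textbf{pivotal} for a function of $\omega$ if switching the site changes the function.

\section{Space, topology and critical inputs}

\subsection{The quad-crossing space}\label{s.space}

We recall the setting of \cite{SS}. A \textbf{quad} is an embedding $Q:[0,1]^2\to D$, with image $[Q]$. Quads carry the uniform metric. A crossing of $Q$ is a connected compact subset of $[Q]$ that meets its left and right sides. Write $Q\le Q'$ if every crossing of $Q'$ contains a crossing of $Q$, and let $<$ be the interior of this relation.

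The space $\HH_D$ consists of the closed sets $w$ of quads such that $Q<Q'\in w$ implies $Q\in w$. Its topology is generated by the sets $\{w:Q\notin w\}$ and $\{w:w\cap U\ne\emptyset\}$, with $U$ open. A lattice configuration is identified with the set of quads that have a crossing contained in $O$. By \cite[Section 3]{SS}, $\HH_D$ is compact and metrizable, and every quad $Q$ is a limit of quads $Q'<Q$. We fix a compatible metric $d$.

A \textbf{polygon} is a quad bounded by finitely many segments parallel to edges of $\Tg$. Its four marked corners count among its vertices. Polygons are dense in the space of quads.

\begin{lemma}\label{l.finite}
For every $\theta>0$ there are finitely many polygons in $D$ such that any two elements of $\HH_D$ that agree on them are at distance at most $\theta$.
\end{lemma}

\begin{proof}
Let $Q_1,Q_2,\dots$ be a dense sequence of polygons. If the claim fails, there are $w_n,w_n'$ at distance more than $\theta$ that agree on $Q_1,\dots,Q_n$. Along a subsequence they converge to distinct limits $w,w'$, and we may assume that some quad $Q$ lies in $w\setminus w'$. Since $w'$ is closed, there is a $Q_j<Q$ with $Q_j\notin w'$. Then $Q_j\notin w_n'$ for large $n$. The open set $\{Q':Q_j<Q'\}$ meets $w$, so it meets $w_n$ for large $n$, and hence $Q_j\in w_n$. This is a contradiction.
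\end{proof}

\subsection{Arm estimates and pivotal measures}\label{s.inputs}

Squares are parallel to the axes, and are half-open when they are used to partition sites. For a closed square $W$, the \textbf{pattern} $\pi_W(\omega)$ is the partition of $O\cap\partial W$ induced by the components of $O\cap W$. A site inside $W$ is \textbf{$W$-important} if four alternating arms join its hexagon to $\partial W$. By planar duality, this holds exactly when the site is pivotal for $\pi_W$. It does not depend on the state of the site.

For a square $B$, let $I_B$ be the set of $\widetilde B$-important sites in $B$. The set $\mathcal P^\eps$ of \textbf{$\eps$-important} sites is the union of the $I_B$ over the squares of the grid $\eps\mathbb Z^2$. For a polygon $R$, let $P_R$ be the set of sites pivotal for its crossing. Put
\[
\mu_B:=r\sum_{x\in I_B}\delta_x,\qquad \mu_R:=r\sum_{x\in P_R}\delta_x .
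\]

We use the following published facts, all of which concern critical percolation. As usual, lattice-scale conventions at boundaries do not affect them.

\begin{itemize}
\item[(I1)] \emph{Quasi-multiplicativity} \cite{Kes,Nol}. For $\eta\le u\le v\le w$ we have $\alpha(u,v)\alpha(v,w)\asymp\alpha(u,w)$, where $\alpha(u,u)=1$.

\item[(I2)] \emph{Arm bounds} \cite{SW,Nol}. For $\eta\le u\le v$ we have $\alpha(u,v)\ge C^{-1}(u/v)^{3/2}$. Six alternating arms cross the same annulus with probability at most $C(u/v)^{5/2}$. (The true exponents are $5/4$ and $35/12$.) Three arms cross a half-annulus whose base is parallel to an edge of $\Tg$ with probability at most $C(u/v)^2$.

\item[(I3)] \emph{The critical limit} (\cite{CN}, \cite[Section 2.3]{GPS13}, \cite[Corollary 5.2]{SS}). The configuration $\omega_\eta$ converges in law in $\HH_{\mathbb C}$, and the joint law of the crossing indicators of any finitely many quads converges.

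\item[(I4)] \emph{Pivotal measures} \cite[Theorems 1.1 and 4.3]{GPS13}. Let $\mu$ be $\mu_R$ or $\mu_B$. The pair $(\omega_\eta,\mu)$ converges in law, with the weak topology on measures. In the limit, the measure is a measurable function of the configuration.
\end{itemize}

By (I1) and (I2), for $\rho\ge\eta$ in any bounded range,
\begin{equation}\label{e.rate}
r\,\alpha(\eta,\rho)\le C\eta^2\rho^{-3/2}.
\end{equation}
In particular $r\to0$. A site lies in $I_B$ with probability at most $C\alpha(\eta,1)$, and the same holds for $P_R$ at a fixed distance from $\partial[R]$. Two sites at distance $\rho$ both lie in $I_B$ with probability at most $C\alpha(\eta,\rho)^2\alpha(\rho,1)$. Summing with \eqref{e.rate} gives
\begin{equation}\label{e.moments}
\EE\,\mu_B(U)\le C\eta^2\,|U\cap\eta\Tg|,\qquad \EE\bigl[\mu_B(B)^2\bigr]\le C,
\end{equation}
where $C$ depends on $B$. The first bound also holds for $\mu_R$ away from $\partial[R]$.

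\subsection{Macroscopic variables}

A \textbf{cylinder function} is a real function of the crossing indicators of finitely many polygons.

\begin{definition}
A family $X=(X_\eta)$ of real functions of $\omega_\eta$ is \textbf{macroscopic} if for every $\theta>0$ there is a cylinder function $g$, not depending on $\eta$, such that $\limsup_{\eta\to0}\PP[\,|X-g|>\theta\,]<\theta$.
\end{definition}

A continuous function of finitely many macroscopic variables is macroscopic. So is any variable that macroscopic ones approximate in the sense just displayed. By (I3) and truncation, \emph{if $X$ is macroscopic and bounded in $L^2$, then $\EE X$ converges as $\eta\to0$.}

\begin{lemma}\label{l.mass}
For every square $b$, the mass $\mu_B(b)$ is macroscopic. So is $\mu_R(b)$, provided $b$ is at positive distance from $\partial[R]$.
\end{lemma}

\begin{proof}
Let $\mu$ be either measure. By the first moment bound, its limit does not charge $\partial b$. Hence, by (I4), $\mu(b)$ converges jointly with $\omega_\eta$ to a measurable function of the limiting configuration. Approximate that function in probability by a continuous function $g$ on $\HH_{\mathbb C}$. By the joint convergence, $g(\omega_\eta)$ approximates $\mu(b)$. By Lemma~\ref{l.finite}, $g$ is a uniform limit of cylinder functions.
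\end{proof}

\section{Counting jointly pivotal sets}\label{s.count}

From here to the end of Section~\ref{s.tv}, we fix polygons $Q_1,\dots,Q_m$, on which constants may depend. Let $F(\omega)\in\{0,1\}^m$ be the vector of their crossing indicators and $V$ the set of their vertices. Let $\Lambda$ be the set of sites whose hexagons meet some $[Q_\ell]$.

\begin{definition}
A set $S\subset\Lambda$ is \textbf{jointly pivotal} if each $x\in S$ is pivotal for $F$ in some configuration that agrees with $\omega$ outside $S$.
\end{definition}

The goal of this section is the following estimate.

\begin{proposition}\label{p.count}
Let $p(S):=r^{|S|}\,\PP[S\text{ is jointly pivotal}]$, and let $k\ge1$.
\begin{itemize}
\item[(i)] We have $\sum_{|S|=k}p(S)\le C^kk^{-k/4}$, where $C$ does not depend on $k$.
\item[(ii)] If $\mathcal S$ is a family of at most $\theta\eta^{-2k}$ sets of size $k$, then $\sum_{S\in\mathcal S}p(S)\le C_k\theta^{1/7}$.
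\end{itemize}
\end{proposition}

\subsection{One annulus}

Let $E(x,u,v)$ be the event that $x$ is pivotal for $F$ in some configuration that agrees with $\omega$ at all sites $y$ with $u<|y-x|\le v$. It depends only on those sites.

\begin{lemma}\label{l.one}
If $x\in\Lambda$ and $\eta\le u\le v\le\dist(x,V)$, then $\PP[E(x,u,v)]\le C\alpha(u,v)$.
\end{lemma}

\begin{proof}
It suffices to treat one polygon $Q$. There is a $c>0$ such that, for all $x\in\Lambda$, the disc of radius $c\dist(x,V)$ about $x$ meets at most one edge of $Q$. Bounded changes of radii only affect $C$, so we may assume this of the disc of radius $v$.

A pivotal site is joined within $[Q]$ to the left and right sides by open paths, and to the top and bottom by closed paths. Let $w$ be the distance from $x$ to $\partial[Q]$, truncated to $[u,v]$. The four paths cross the annulus about $x$ with radii $u$ and $w$. This suffices if $w\ge v/10$.

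Otherwise, let $z$ be the point of $\partial[Q]$ closest to $x$. The three paths that do not end on the side containing $z$ cross a half-annulus about $z$ with radii $3w$ and $v/2$. Up to bounded changes of radii, these two arm events occur in $\omega$ and involve disjoint sets of sites. By (I1) and (I2), the probability is at most
\[
C\alpha(u,w)(w/v)^2\le C\alpha(u,w)\alpha(w,v)\le C\alpha(u,v).\qedhere
\]
\end{proof}

\subsection{Disjoint annuli from the farthest-point ordering}

List a set $S$ of size $k$ as $x_1,\dots,x_k$, each time choosing a remaining point that is farthest from $V$ and the points already listed. Break ties by a fixed rule. Put
\[
d_i:=\dist\bigl(x_i,\,V\cup\{x_1,\dots,x_{i-1}\}\bigr),\qquad \bar d_i:=\max(d_i,\eta).
\]
Then $d_1\ge\dots\ge d_k$, and all of $S$ lies within distance $d_i$ of $V\cup\{x_1,\dots,x_{i-1}\}$.

\begin{lemma}\label{l.many}
We have $\PP[S\text{ is jointly pivotal}]\le C^k\prod_{i=1}^k\alpha(\eta,\bar d_i)$.
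\end{lemma}

\begin{proof}
Write $\rho_n:=2^n\eta$. For each $i$ and each $n\ge0$ with $16\rho_n\le d_i$, consider the annulus
\[
A_{i,n}:=\{y:\rho_n<|y-x_i|\le2\rho_n\}.
\]
Call it \emph{blocked} if some point of $S$ is at a distance from $x_i$ that lies in $[\rho_n/2,4\rho_n]$, and \emph{clear} otherwise.

\emph{Clear annuli are pairwise disjoint.} Let $i<j$. Every annulus about $x_j$ lies within distance $d_j/8\le|x_i-x_j|/8$ of $x_j$. If it meets $A_{i,n}$, then $|x_i-x_j|\in[\rho_n/2,4\rho_n]$, so $A_{i,n}$ is blocked.

\emph{At most $Ck$ annuli are blocked.} Suppose that $z\in S$ blocks $A_{i,n}$, and let $\tau:=|z-x_i|$, so that $\tau\le d_i/4$. Let $j$ be the least index with $|x_j-z|<\tau/2$. The point $z$ is at distance at least $\tau/2$ from $V\cup\{x_1,\dots,x_{j-1}\}$, so $d_j\ge\tau/2$. Also $0<|x_j-x_i|<3\tau/2<d_i$, which forces $j>i$. Hence
\[
\tau/2\le d_j\le|x_j-x_i|<3\tau/2 .
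\]
Charge $A_{i,n}$ to $j$. Given $j$, there are boundedly many possible $n$, because $\rho_n\asymp\tau\asymp d_j$. There are also boundedly many possible $i$, because $x_1,\dots,x_{j-1}$ are $d_j$-separated and $|x_i-x_j|\le3d_j$. This proves the claim.

Now merge consecutive clear annuli with the same centre into maximal ones. This gives at most $Ck$ disjoint annuli, none containing a point of $S$. If $S$ is jointly pivotal, then $E(x_i,u,v)$ occurs for each of them, where $x_i$ is its centre and $u,v$ are its radii. These events are independent, so by Lemma~\ref{l.one} the probability is at most $C^k\prod\alpha(u,v)$. The intervals $[u,v]$ fill the intervals $[\eta,\bar d_i]$ except for at most $Ck$ pieces, each with ratio of endpoints at most $16$. Applying (I1) and (I2) at most $Ck$ times completes the proof.
\end{proof}

\subsection{Summation}

\begin{proof}[Proof of Proposition~\ref{p.count}]
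For $0<\kappa<2$, put $W_\kappa(S):=\prod_i\bar d_i^{\,-\kappa}$. Lemma~\ref{l.many} and \eqref{e.rate} give $p(S)\le C^k\eta^{2k}W_{3/2}(S)$.

Say that $x_i$ has \emph{level} $n$ if $\rho_n\le\bar d_i<2\rho_n$. Every point of level $n$ lies within distance $2\rho_n$ of $V$ or of a point of higher level. So, once the higher levels are chosen, there are at most $C\eta^{-2}\min(1,k\rho_n^2)$ candidates for the points of level $n$. We sum over the numbers $k_n$ of points at each level and use the multinomial theorem:
\begin{align*}
\eta^{2k}\sum_{|S|=k}W_\kappa(S)
&\le\sum_{k_0+k_1+\dots=k}\ \prod_n\frac{\bigl(C\min(1,k\rho_n^2)\,\rho_n^{-\kappa}\bigr)^{k_n}}{k_n!}\\
&=\frac1{k!}\Bigl(C\sum_n\min\bigl(\rho_n^{-\kappa},\,k\rho_n^{2-\kappa}\bigr)\Bigr)^k
\le\frac{(C_\kappa k^{\kappa/2})^k}{k!}.
\end{align*}
The last step splits the sum at $\rho_n=k^{-1/2}$. Taking $\kappa=3/2$ gives (i). Since $W_{3/2}^{7/6}=W_{7/4}$, H\"older's inequality and the case $\kappa=7/4$ give (ii).
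\end{proof}

\section{Switching important sites}\label{s.switch}

\begin{definition}
The \textbf{table} of a tuple $\xx=(x_1,\dots,x_k)$ of distinct sites is the map
\[
G_{\xx}:\{0,1,*\}^k\to\{0,1\}^m,\qquad G_{\xx}(\sigma):=F(\omega^{\xx\to\sigma}).
\]
A map between these two sets is \textbf{essential} if it depends on each of its $k$ variables. For an essential map $G$, put $N(G):=r^k\,\#\{\xx:G_{\xx}=G\}$.
\end{definition}

Thus $G_{\xx}$ is essential exactly when $\{x_1,\dots,x_k\}$ is jointly pivotal. This section proves the following.

\begin{proposition}\label{p.table}
For every $k\ge1$ and every essential $G$, the expectation $\EE N(G)$ converges as $\eta\to0$.
\end{proposition}

\subsection{A small square carries one bit}

Let $b$ be a square of side $\delta\ge\eta$ inside a closed square $W$, at distance $\rho\ge10\delta$ from $\partial W$. Close all the sites of $b$. We say that $b$ is \textbf{simple in $W$} if at most two components of $O\cap W$ then touch both $\partial W$ and the hexagon of a site of $b$. Three such components produce six alternating arms. By (I2), a family of $O(\delta^{-2})$ such squares, each at least a fixed distance from the boundary of its own $W$, therefore satisfies
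\begin{equation}\label{e.simple}
\PP[\text{some square of the family is not simple}]\le C\delta^{1/2}.
\end{equation}

Say that a function \textbf{factors through $W$} if it is determined by $\pi_W$ and the part of $O$ outside the interior of $W$. Two examples are the crossing indicator of a polygon whose boundary misses $W$, and $\pi_{W'}$ for $W'\supset W$. A site inside $W$ that is pivotal for such a function is $W$-important.

\begin{lemma}\label{l.bit}
Suppose that $b$ is simple in $W$. If $x,y\in b$ are $W$-important, then
\[
\pi_W(\omega^{x\to s})=\pi_W(\omega^{y\to s})\qquad\text{for all }s\in\{0,1,*\}.
\]
Consequently, if $f$ factors through $W$, the sites of $b$ pivotal for $f$ are either none or all of the $W$-important sites of $b$.
\end{lemma}

\begin{proof}
The states of the sites in $b$ can affect $\pi_W$ only by joining, or not joining, the two components in the definition. So $\pi_W$ takes at most two values as these states vary. If $x$ is important, both values occur: closing $x$ gives the finer partition and opening $x$ gives the coarser one. The same is true of $y$.
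\end{proof}

\subsection{The switching lemma}

For squares $b\subset B$ and $s\in\{0,1,*\}$, define
\[
L_b^sX(\omega):=r\sum_{x\in I_B\cap b}X(\omega^{x\to s}).
\]

\begin{lemma}\label{l.switch}
If $X$ is macroscopic and uniformly bounded, then $L_b^sX$ is macroscopic.
\end{lemma}

\begin{proof}
For $s=*$ we have $L_b^sX=\mu_B(b)X$, and Lemma~\ref{l.mass} applies. Let $s\in\{0,1\}$. The event $x\in I_B$ does not depend on the state of $x$, and that state equals $s$ with probability $1/2$. Hence, for any cylinder function $g$,
\[
\EE\bigl|L_b^s(X-g)\bigr|\le2\,\EE\bigl[\mu_B(b)\,|X-g|\bigr]\le C\,\|X-g\|_2
\]
by \eqref{e.moments}. Since $X$ is bounded, $g$ can be chosen to make $\limsup_{\eta\to0}\|X-g\|_2$ arbitrarily small. So it suffices to treat cylinder functions.

Let $f_1,\dots,f_n$ be the crossing indicators of polygons $R_1,\dots,R_n$. By linearity we may take $g=\prod_\ell f_\ell$ if $s=0$, and $g=\prod_\ell(1-f_\ell)$ if $s=1$. In both cases monotonicity shows that $g(\omega^{x\to s})$ equals $0$ if $x$ lies in some $P_{R_\ell}$, and equals $g(\omega)$ otherwise. Therefore
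\[
L_b^sg=g\cdot\mu_B(b\setminus P),\qquad\text{where }P:=\textstyle\bigcup_\ell P_{R_\ell}.
\]

It remains to show that $\mu_B(b\setminus P)$ is macroscopic. Take $\delta\ll\rho$, both small compared with the side of $B$. Cut $b$ into squares $b'$ of side $\delta$, and let $W(b')$ be the concentric closed square of side $\rho$. Discard the $b'$ for which $W(b')$ meets some $\partial[R_\ell]$. By \eqref{e.moments}, their total expected $\mu_B$-mass is $O(\rho)$.

Suppose that a remaining square $b'$ is simple in $W(b')$. By Lemma~\ref{l.bit}, the nonempty sets among $I_B\cap b'$ and the $P_{R_\ell}\cap b'$ all coincide. Thus
\[
\mu_B(b'\setminus P)=\Bigl(\mu_B(b')-\max_\ell\mu_{R_\ell}(b')\Bigr)^+ .
\]
The right side is macroscopic by Lemma~\ref{l.mass}. Sum over $b'$, choose $\rho$ small, and then choose $\delta$ small using \eqref{e.simple}. This approximates $\mu_B(b\setminus P)$ by macroscopic variables.
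\end{proof}

\subsection{Convergence of the tables}

\begin{proof}[Proof of Proposition~\ref{p.table}]
Fix a small $\eps>0$ and let $\eta\le\eps/10$. Call a tuple $(B_1,\dots,B_k)$ of squares of the grid $\eps\mathbb Z^2$ \textbf{admissible} if the $\widetilde B_i$ are disjoint from each other and from every $\partial[Q_\ell]$. At most $C_k\eps\,\eta^{-2k}$ tuples in $\Lambda^k$ lie in no admissible product $B_1\times\dots\times B_k$. By Proposition~\ref{p.count}(ii), they contribute at most $C_k\eps^{1/7}$ to $\EE N(G)$. It therefore suffices to prove convergence for the contribution $N$ of a single admissible product.

If $\xx$ lies in this product and $G_{\xx}=G$, then $x_i$ is pivotal for $F$ in a configuration that agrees with $\omega$ on $\widetilde B_i$, except possibly at $x_i$. Since $F$ factors through $\widetilde B_i$, we get $x_i\in I_{B_i}$. So $N\le\prod_i\mu_{B_i}(B_i)$. The factors are independent, so $N$ is bounded in $L^2$ by \eqref{e.moments}. It remains to show that $N$ is macroscopic.

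Cut each $B_i$ into squares of side $\delta$. Choose one such square $b_i\subset B_i$ for each $i$, and put $I:=\prod_i(I_{B_i}\cap b_i)$. Switching a site of $B_i$ does not change $I_{B_j}$ for $j\ne i$. Hence, for each $\sigma\in\{0,1,*\}^k$,
\[
Y_\sigma:=r^k\,\#\{\xx\in I:G_{\xx}(\sigma)=G(\sigma)\}
=L_{b_1}^{\sigma_1}\cdots L_{b_k}^{\sigma_k}\,\mathbf 1_{\{F=G(\sigma)\}} .
\]
This variable is macroscopic, by $k$ applications of Lemma~\ref{l.switch}. The boundedness hypothesis is met by truncation, as follows. The function $X$ to which $L_{b_i}^{\sigma_i}$ is applied satisfies $0\le X\le M:=\prod_{j>i}\mu_{B_j}(B_j)$, and switching a site of $B_i$ does not change $M$. So on the event $\{M\le K\}$ we may replace $X$ by $\min(X,K)$, and $\PP[M>K]\le C/K$.

Now suppose that each $b_i$ is simple in $\widetilde B_i$. Changing one coordinate at a time and using Lemma~\ref{l.bit}, we see that all $\xx\in I$ have the same table. Each $Y_\sigma$ is therefore either $0$ or $r^k|I|$, and
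\begin{equation}\label{e.min}
r^k\,\#\{\xx\in I:G_{\xx}=G\}=\min_\sigma Y_\sigma .
\end{equation}
Sum over the choices of $b_1,\dots,b_k$. By \eqref{e.simple}, $N$ equals a macroscopic variable outside an event of probability at most $C\delta^{1/2}$. Since $\delta$ is arbitrary, $N$ is macroscopic.
\end{proof}

\section{Proof of the main theorem}\label{s.proof}

\subsection{Finitely many quads}\label{s.tv}

Fix $T>0$, and let $Z_\eta$ be the path $t\mapsto F(\omega_\eta(t))$ on $J_T$.

\begin{proposition}\label{p.tv}
The law of $Z_\eta$ converges in total variation as $\eta\to0$.
\end{proposition}

\begin{proof}
Let $\Phi$ be a measurable function of the path, with $|\Phi|\le1$. For $U\subset\Lambda$, let $Z^U$ be the path obtained when only the sites of $U$ follow their histories. Let $\mathcal R$ be the set of sites of $\Lambda$ whose clocks ring in $J_T$, so that $Z_\eta=Z^{\mathcal R}$. By inclusion--exclusion,
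\begin{equation}\label{e.ie}
\Phi(Z_\eta)=\sum_{S\subset\mathcal R}\Delta_S,\qquad\text{where }\ \Delta_S:=\sum_{U\subset S}(-1)^{|S\setminus U|}\,\Phi(Z^U).
\end{equation}
If $S$ is not jointly pivotal, some $x\in S$ satisfies $Z^{U\cup\{x\}}=Z^U$ for all $U\subset S\setminus\{x\}$. The terms then cancel in pairs, and $\Delta_S=0$.

For $S=\{x_1,\dots,x_k\}$, we have $Z^U(t)=G_{\xx}(\sigma)$, where $\sigma_i=h_{x_i}(t)$ if $x_i\in U$ and $\sigma_i=*$ otherwise. Thus
\[
\Delta_S=\Delta(G_{\xx};h_{x_1},\dots,h_{x_k}),
\]
for a function $\Delta$ that is bounded by $2^k$ and does not depend on $\eta$.

Let $q:=1-e^{-r|J_T|}$ be the probability that a clock rings in $J_T$, and let $\nu_\eta$ be the law of the history on $J_T$ given that it does. The clocks are independent of $\omega$, so taking expectations in \eqref{e.ie} gives
\begin{equation}\label{e.series}
\EE\,\Phi(Z_\eta)=\EE\,\Phi(Z^\emptyset)+\sum_{k\ge1}\frac{(q/r)^k}{k!}\sum_{G}\EE N(G)\int\Delta(G;\cdot)\,d\nu_\eta^{\otimes k}.
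\end{equation}
The inner sum is over the finitely many essential maps with $k$ variables.

Each term of \eqref{e.series} converges as $\eta\to0$, uniformly in $\Phi$. For the first term this is (I3), since $Z^\emptyset$ is the constant path $F(\omega)$. For the others, $\EE N(G)$ converges by Proposition~\ref{p.table}, and $q/r\to|J_T|$. Moreover, a second ring has conditional probability $O(r)$, so $\nu_\eta$ converges in total variation to the law of the history with a single ring at a uniform time.

Finally, $\frac1{k!}\sum_G\EE N(G)=\sum_{|S|=k}p(S)$ and $q/r\le2T$. By Proposition~\ref{p.count}(i), the $k$th term is at most $(4TC)^kk^{-k/4}$ in absolute value, and this is summable. Hence $\EE\,\Phi(Z_\eta)$ converges uniformly in $\Phi$.
\end{proof}

\subsection{Convergence in the quad-crossing space}\label{s.glue}

\begin{proof}[Proof of Theorem~\ref{t.main}]
For $n\ge1$, take the polygons given by Lemma~\ref{l.finite} with $\theta=2^{-n}$, and apply Proposition~\ref{p.tv} with $T=n$. We obtain $\eta_n>0$ such that, for any $\eta,\eta'\le\eta_n$, the two processes can be coupled with $Z_\eta=Z_{\eta'}$ outside an event of probability $2^{-n}$. In this coupling,
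\begin{equation}\label{e.cauchy}
\PP\Bigl[\,\sup_{t\in J_n}d\bigl(\omega_\eta(t),\omega_{\eta'}(t)\bigr)>2^{-n}\Bigr]\le2^{-n}.
\end{equation}
We may assume that $\eta_n$ decreases to $0$. Use conditional laws to glue the couplings of the pairs $(\eta_n,\eta_{n+1})$ on one probability space. By the Borel--Cantelli lemma, the paths $\omega_{\eta_n}(\cdot)$ are almost surely uniformly Cauchy on each $J_T$. Their limit $\omega_\infty(\cdot)$ is c\`adl\`ag, as a locally uniform limit of c\`adl\`ag paths.

For $\eta_{n+1}<\eta<\eta_n$, couple $\omega_\eta(\cdot)$ with $\omega_{\eta_n}(\cdot)$ as in \eqref{e.cauchy}. Its uniform distance to $\omega_\infty(\cdot)$ on $J_n$ is then at most $3\cdot2^{-n}$, outside an event of probability $3\cdot2^{-n}$. This proves the first assertion. The others follow because uniform distance dominates both the Skorohod distance and the distance at a fixed time.
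\end{proof}

\subsection{The cut-off processes}

\begin{proof}[Proof of Theorem~\ref{t.cut}]
\emph{Joint convergence.} Fix $\eps_1,\dots,\eps_n$. Apply \eqref{e.ie} to a function $\Phi$ of the crossing trajectories of $\omega_\eta(\cdot)$ and of all the $\omega_\eta^{\eps_j}(\cdot)$. The only change is that the table of $\xx$ must also record the labels $\mathbf 1_{\{x_i\in\mathcal P^{\eps_j}\}}$. We check that Proposition~\ref{p.table} holds for tables with prescribed labels.

Add to the definition of admissibility that each $\widetilde B_i$ avoids the lines of the grids $\eps_j\mathbb Z^2$. The number of discarded tuples is still $O(\eps\,\eta^{-2k})$. Now $\widetilde B_i$ lies in a single square $B'$ of the $j$th grid. If $b_i$ is simple in $\widetilde B_i$, then Lemma~\ref{l.bit}, applied to $\pi_{\widetilde B'}$, shows that $\mathcal P^{\eps_j}\cap b_i$ is either empty or equal to $I_{B_i}\cap b_i$. So prescribing the label $1$ or $0$ adds to the minimum in \eqref{e.min} the term
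\[
\mu_{B'}(b_i)\prod_{i'\ne i}\mu_{B_{i'}}(b_{i'})
\qquad\text{or}\qquad
\bigl(\mu_{B_i}(b_i)-\mu_{B'}(b_i)\bigr)\prod_{i'\ne i}\mu_{B_{i'}}(b_{i'}),
\]
respectively. Both are macroscopic. Sections~\ref{s.tv} and~\ref{s.glue} now apply to the tuple of processes. The limit laws are consistent, so Kolmogorov's extension theorem places all the limits on one space.

\emph{Removing the cut-off.} Fix polygons and $T$, and apply \eqref{e.ie} to each crossing indicator at each time. It shows that $Z^{\mathcal R}=Z^{\mathcal R\cap\mathcal P^\eps}$ unless $\mathcal R$ contains a jointly pivotal set that is not contained in $\mathcal P^\eps$. We saw in the proof of Proposition~\ref{p.table} that the points of a jointly pivotal set lying in an admissible product are all $\eps$-important. By Proposition~\ref{p.count}, for $\eta\le\eps/10$,
\[
\PP\bigl[Z^{\mathcal R}\ne Z^{\mathcal R\cap\mathcal P^\eps}\bigr]\le\sum_{k\ge1}(2T)^k\min\bigl(C^kk^{-k/4},\,C_k\eps^{1/7}\bigr).
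\]
The right side does not depend on $\eta$, and it tends to $0$ with $\eps$ by dominated convergence. By Lemma~\ref{l.finite}, $\sup_{t\in J_T}d(\omega_\eta(t),\omega_\eta^\eps(t))$ thus tends to $0$ in probability as $\eps\to0$, uniformly in $\eta\le\eps/10$. The joint convergence carries this over to the limits.
\end{proof}

\end{document}
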